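\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Norm}{N}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Qpbar}{\overline{\mathbb Q}_p}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
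\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ep}{\epsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{On the exceptional zero conjecture for Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a $p$-ordinary modular elliptic curve over a totally real field,
with split multiplicative reduction at $r$ places above $p$. We give a short
proof of Spie{\ss}'s theorem that its $p$-adic $L$-function vanishes to order
at least $r$ and that the $r$-th derivative is given by the product of the
$\cL$-invariants. No condition on $p$ or on the conductor is needed. At each
of the $r$ places the $p$-adic $L$-function of a Hida family can be improved
in two ways, independently of what is done at the other places. This gives
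its terms of degree $\le r$ on $2r$ hyperplanes, which determines them.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a totally real number field $F$, a prime $p$, and a modular elliptic
curve $E/F$ whose reduction at each place above $p$ is good ordinary or
multiplicative. We divide the set $S_p$ of these places into the set
$S_1=\{\fp_1,\dots,\fp_r\}$ of places of split multiplicative reduction and
its complement $S_2$. The value of the $p$-adic $L$-function $L_p(E,s)$ at
$s=0$ is $L(E,1)$ times a product of factors $e(\alpha_\fp,1)$, and those
with $\fp\in S_1$ vanish. For such $\fp$ let $q_\fp$ be the Tate period and
put $\cL_\fp(E)=\log_p(\Norm_{F_\fp/\bQ_p}q_\fp)/\ord_\fp(q_\fp)$. The
\emph{exceptional zero conjecture} of Mazur, Tate and Teitelbaum \cite{mtt}
and Hida \cite{hida-tate} predicts that
\begin{gather}
\ord_{s=0}L_p(E,s)\ge r,\label{order}\\
L_p^{(r)}(E,0)=r!\prod_{\fp\in S_1}\cL_\fp(E)\cdot
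\prod_{\fp\in S_2}e(\alpha_\fp,1)\cdot L(E,1).\label{leading}
\end{gather}

Spie{\ss} \cite[Thm.~5.10]{spiess} proved \eqref{order} in general. He proved
\eqref{leading} when $p\ge5$ is unramified in $F$ and, in addition, $r$ is
odd, or the root number is $-1$, or $E$ has multiplicative reduction somewhere
away from $p$. We give a short proof of both statements without these
hypotheses (Theorem~\ref{thm:curve}). It applies to every $p$-ordinary
cuspidal representation of $\PGL_2(\bA_F)$ of parallel weight $2$
(Theorem~\ref{thm:main}).

The unconditional statement is known; our contribution is the proof. The case
$F=\bQ$ is due to Greenberg and Stevens \cite{gs}, and Mok \cite{mok} treated
$r=1$ for unramified $p\ge5$. For general $r$ there are two earlier
approaches. Spie{\ss} expresses the derivative through cup products in the
cohomology of $S_p$-arithmetic groups and obtains \eqref{leading} with
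automorphic $\cL$-invariants in place of $\cL_\fp(E)$; this method was refined
in \cite{ds,bg}. One must then compare the two kinds of invariants. This is
done in \cite{spiess} by means of Mok's theorem and non-vanishing of quadratic
twists, and in general in \cite{gr,spiess2}. The second approach, due to
Barrera, Dimitrov and Jorza \cite{bdj}, is the closest to ours, and it also
covers higher weights and non-ordinary forms. They introduce one weight
variable for each place in $S_1$, and partially improved $p$-adic
$L$-functions. Their main step is to prove that many Taylor coefficients
vanish, using the functional equation and the variation of the root number in
partial families.

We replace that step by a local observation. Let $k_1,\dots,k_r$ be the weight
variables. The $p$-adic $L$-function of the family is an integral over the
diagonal torus, translated by a matrix $\mat t101$ at each place above $p$.
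Putting the identity matrix at $\fp_i$ instead gives the usual improved
$L$-function, which lives on the hyperplane $k_i=-s$. Putting the Weyl element
there gives a second one, on $k_i=s$. \emph{These choices can be made
independently at the different places.} Each improvement removes an Euler
factor with linear term $\pm\cL_{\fp_i}(E)s$, and the sign is cancelled by an
Atkin--Lehner sign. By induction, the terms of degree $\le r$ of the
$L$-function are therefore known on all $2r$ hyperplanes $k_i=\pm s$. A
polynomial of degree $\le r$ is determined by these restrictions, and
\eqref{order} and \eqref{leading} follow together.

The argument uses no $S_p$-arithmetic groups, auxiliary twists, root numbers
or functional equation, and it does not assume the case $r=1$. Besides the
standard theory of $\GL_2$ and class field theory, it rests on Harder's
description of the cohomology of Hilbert modular varieties and on Wiles's
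Galois representations for classical ordinary forms. Both are stated in
section~\ref{ss:forms}.

In section~\ref{sec:coh} we construct the family by Hida's method
\cite{hida-gl2}. Section~\ref{sec:L} treats the torus integrals. The
unimproved ones go back to Manin \cite{manin} and, in families, to Mazur,
Kitagawa \cite{kitagawa} and Dimitrov \cite{dimitrov}; improvement goes back
to \cite{gs}. We have not found the integrals with mixed signs, or the use
made of them here, in the literature. In section~\ref{sec:ezc} we prove the
Greenberg--Stevens formula for the $\cL$-invariant and carry out the
induction. Spie{\ss}'s formula with automorphic $\cL$-invariants is not a step
in this proof. We recover it afterwards (Corollary~\ref{cor:weak}) from the
comparison of $\cL$-invariants in \cite{gr}, which is used nowhere else.

\medskip
\noindent\emph{Notation.}
Put $n=[F:\bQ]$, $G=\PGL_2$ and $[x]=\mat x001$. We write $\bA$, $\bA_f$,
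$\bI$ for the adeles, finite adeles and ideles of $F$, and
$\cO_p=\prod_{\fp\mid p}\cO_\fp\subset F_p=F\otimes\bQ_p$. Choose uniformizers
$\varpi_v$ and put $\varpi_p=(\varpi_\fp)_{\fp\mid p}$. Fix a character $\psi$
of $\bA/F$ whose conductor at each $\fp\in S_p$ is $\cO_\fp$. The Haar
measures $dx$ and $d^\times x$ give $\cO_\fp$ and $\cO_\fp^*$ volume $1$.
Complex $L$-functions include their archimedean factors.

We identify $\bC$ with $\Qpbar$, compatibly with the chosen embeddings of
$\overline\bQ$. This takes the place of division by a period, which would
multiply both sides of \eqref{leading} by the same constant.

The absolute Galois groups of $F$ and $F_\fp$ are $\Gamma_F$ and $\Gamma_\fp$,
and $\cG_p$ is the largest abelian quotient of $\Gamma_F$ unramified outside
$p\infty$. Reciprocity maps send uniformizers to geometric Frobenius elements.
Let $\cN$ be the $p$-adic cyclotomic character and put
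$\ell=\log_p\circ\,\cN:\bI/F^*\to\cG_p\to\bZ_p$. Then $\ell$ vanishes on
$F_\infty^*$, and its restriction to $F_\fp^*$ for $\fp\in S_p$ is
$\ell_\fp=\log_p\circ\Norm_{F_\fp/\bQ_p}$, where $\log_pp=0$.

\section{Ordinary cohomology of Hilbert modular varieties}
\label{sec:coh}

\subsection{Ordinary automorphic representations}
\label{ss:forms}

For $t\in\cO_p\cap F_p^*$ consider the operator
\[
U_t=\sum_{y\in\cO_p/t\cO_p}\Mat ty01
\]
on vectors fixed by $\mat1{\cO_p}01$. One has $U_tU_{t'}=U_{tt'}$.

Throughout, $\pi$ is a cuspidal automorphic representation of $G(\bA)$ of
parallel weight $2$. We assume that it is \emph{$p$-ordinary}: for each
$\fp\in S_p$ the operator $U_{\varpi_\fp}$ has a $p$-adic unit eigenvalue
$\alpha_\fp$ on the Iwahori-fixed vectors of $\pi_\fp$. There are two cases.
If $\pi_\fp$ is special, these vectors form a line and $\alpha_\fp=\pm1$. If
$\pi_\fp$ is spherical, they form a plane, the eigenvalues are
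$\alpha_\fp\ne\Norm(\fp)/\alpha_\fp$, and $1<|\alpha_\fp|<\Norm(\fp)$. Let
$S_1=\{\fp_1,\dots,\fp_r\}$ be the set of $\fp$ with $\alpha_\fp=1$, that is,
with $\pi_\fp$ the Steinberg representation. Put $S_2=S_p-S_1$ and
$\alpha(t)=\prod_\fp\alpha_\fp^{\ord_\fp t}$ for $t\in F_p^*$.

As in \cite{spiess}, the $p$-adic $L$-function is
$L_p(s,\pi)=\int_{\cG_p}\exp(s\ell)\,d\mu_\pi$, where $\mu_\pi$ is the measure
with
\begin{equation}\label{interpol}
\int_{\cG_p}\eta\,d\mu_\pi=\prod_{\fp\in S_p}\tau(\eta_\fp)\,
e(\alpha_\fp,\eta_\fp)\cdot L(\half,\pi\otimes\eta)
\end{equation}
for all characters $\eta$ of finite order. If $\eta_\fp$ has conductor $\fp^c$
with $c>0$, then
$\tau(\eta_\fp)=\int_{\varpi_\fp^{-c}\cO_\fp^*}\psi_\fp\eta_\fp\,dx$ and
$e(\alpha_\fp,\eta_\fp)=\alpha_\fp^{-c}$. If $\eta_\fp$ is unramified, then
$\tau(\eta_\fp)=1$ and
\[
e(\alpha_\fp,\eta_\fp)=\Bigl(1-\frac1{\alpha_\fp\eta(\varpi_\fp)}\Bigr)\cdot
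\begin{cases}1&\text{if $\pi_\fp$ is special,}\\
1-\eta(\varpi_\fp)/\alpha_\fp&\text{if $\pi_\fp$ is spherical.}\end{cases}
\]
Only the image $\ell_*\mu_\pi$ on $\bZ_p$ matters, and its boundedness is
reproved below.

Put $D=(\bC-\bR)^n$. The group $G(F)$ acts on $D$ by M\"obius transformations,
and $\{\pm1\}^n$ acts by conjugating the coordinates. We quote two results.

\medskip
\noindent\textbf{(A)} (Harder \cite{harder}.) \emph{Let $C\subset G(\bA_f)$ be
a sufficiently small compact open subgroup and
$Y=G(F)\backslash(G(\bA_f)/C\times D)$. Then $H^\bullet_c(Y,\bC)$ is a direct
sum of two parts, compatibly with Hecke operators and with $\{\pm1\}^n$. The
first lies in degree $n$ and is
$\bigoplus_{\pi'}(\pi'_f)^C\otimes\bC[\{\pm1\}^n]$, where $\pi'$ runs through
the cuspidal representations of parallel weight $2$. It is spanned by the
classes of holomorphic cusp forms and their conjugates. On the second, every
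system of eigenvalues of the spherical Hecke operators has the form
$T_v\mapsto\eta(\varpi_v)+\Norm(v)\eta(\varpi_v)^{-1}$, for a Hecke character
$\eta$ of finite order unramified at these $v$.}

\medskip
\noindent\textbf{(B)} (Wiles \cite[Thms.~1, 2]{wiles}, applied to an ordinary
twist; see also \cite[Thm.~I]{hida-gal}.) \emph{Let $\pi'$ be a cuspidal
representation of $G(\bA)$ of parallel weight $2$. Suppose that the $U_t$ have
a common eigenvector in $\pi'_p$ whose eigencharacter $\delta'$ takes values
in the $p$-adic units. Then there is a continuous irreducible representation
$\rho_{\pi'}:\Gamma_F\to\GL_2(\Qpbar)$ with the following properties. At each
$v\nmid p$ where $\pi'$ is spherical it is unramified, and the trace of
arithmetic Frobenius is the eigenvalue of $T_v$. For $\fp\in S_p$,}
\begin{equation}\label{triangular}
\rho_{\pi'}|_{\Gamma_\fp}\cong\Mat{\cN\delta'_\fp}{*}0{(\delta'_\fp)^{-1}}.
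\end{equation}

Let $a_v$ be the eigenvalue of $T_v$ on $\pi$. Fix a finite extension
$K/\bQ_p$, with valuation ring $\cO$, which contains the $\alpha_\fp$ and over
which $\rho_\pi$ is defined.

\subsection{Ordinary cohomology}

For each finite $v\nmid p$, the theory of new vectors \cite{casselman} gives a
compact open subgroup $J_v\supset[\cO_v^*]$ such that $\pi_v^{J_v}$ is a line,
spanned by a $\psi_v$-Whittaker function $W_v$ whose zeta integrals against
unramified characters are the local $L$-factors. (It is a diagonal conjugate
of the usual group $K_0$.) Put $J=\prod J_v$, and for $m\ge1$ put
\[
I_m=\bigl\{\mat abcd\in G(\cO_p):c\in\varpi_p^m\cO_p\bigr\}.
\]
Choose an open normal subgroup $J'=\prod J'_v$ of $J$ so small that $G(F)$
acts freely on $G(\bA_f)/J'I_1\times D$. Then
\[
Y_m=G(F)\backslash\bigl(G(\bA_f)/J'I_m\times D\bigr)
\]
is the interior of a compact manifold with boundary. Let $\Sigma$ consist of
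the places above $p\infty$ and those with $J'_v\ne G(\cO_v)$, and put
$\Delta=J/J'\times\{\pm1\}^n$.

Let $\Lambda=\cO[[X_0,\dots,X_r]]$. Define a cyclotomic character $\chi$ of
$\bI/F^*$ and a weight character $\kappa$ of $\cO_p^*$ by
\[
\chi(x)=(1+X_0)^{\ell(x)},\qquad
\kappa(u)=\prod_{i=1}^r(1+X_i)^{\ell_{\fp_i}(u_{\fp_i})}.
\]
Let $N$ be a $\Lambda$-module, finitely generated over $\cO$, on which
$\kappa(1+\varpi_p^m\cO_p)$ acts trivially. Write $\kappa(h)=\kappa(a/d)$ for
$h=\mat abcd\in I_m$. Let $C_m^\bullet(N)$ be the complex of compactly
supported singular cochains on $Y_m$ with coefficients in the resulting local
system. Its elements are $N$-valued functions of $g\in G(\bA_f)$ and a singular
simplex $\sigma$ in $D$ such that
\[
\phi(\gamma gjh,\gamma\sigma)=\kappa(h)\phi(g,\sigma)\qquad
(\gamma\in G(F),\ j\in J',\ h\in I_m),
\]
and which vanish when the image of $\{g\}\times\sigma$ misses some compact
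subset of $Y_m$. We omit $\sigma$ from the notation. The group $\Delta$ and
the $T_v$, $v\notin\Sigma$, act on this complex, and its cohomology is
finitely generated over $\cO$.

We shall use the following identity, valid when $cy+d$ is invertible:
\begin{equation}\label{matrix}
\Mat abcd\Mat ty01=\Mat t{y'}01\Mat{a-cy'}0{ct}{cy+d},\qquad
y'=\frac{ay+b}{cy+d}.
\end{equation}

\begin{lemma}\label{lem:control}
The $U_t$, acting by right translation, preserve $C^\bullet_m(N)$. The
inclusion $C^\bullet_m(N)\subset C^\bullet_{m+1}(N)$ induces an isomorphism
between the ordinary parts of the cohomology, that is, between the largest
direct summands on which $U_{\varpi_p}$ is invertible.
\end{lemma}

\begin{proof}
Apply \eqref{matrix} to $h=\mat abcd\in I_m$. The map $y\mapsto y'$ permutes
$\cO_p/t\cO_p$, and the last matrix lies in $I_m$ and acts on $N$ as $h$ does.
This proves the first claim. For $t=\varpi_p$ the last matrix lies in
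$I_{m+1}$. Hence $U_{\varpi_p}$ maps $C^\bullet_{m+1}(N)$ into
$C^\bullet_m(N)$, which proves the second.
\end{proof}

Denote the ordinary part in degree $j$ by $H^j(N)$. For any finitely generated
$\Lambda$-module $N$ put $H^j(N)=\varprojlim H^j(N')$, where $N'$ runs through
the finite quotients of $N$. This extends the previous definition. On these
groups $t\mapsto U_t$ extends to an action of $F_p^*$, with $U_u=\kappa(u)$
for $u\in\cO_p^*$. They are thus modules over the commutative ring
\[
\cH=\Lambda[F_p^*][T_v:v\notin\Sigma],
\]
with a commuting action of $\Delta$.

\begin{lemma}\label{lem:les}
Let $N$ be the quotient of $\Lambda$ by a regular sequence. Then each $H^j(N)$
is finitely generated over $\Lambda$. If $f\in\Lambda$ is not a zero divisor
on $N$, there is an exact sequence
\[
\cdots\to H^j(N)\xrightarrow{\,f\,}H^j(N)\to H^j(N/fN)\to H^{j+1}(N)\to\cdots.
\]
\end{lemma}

\begin{proof}
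For an open ideal $\fa$, the sequence
$0\to N/f^{-1}(\fa N)\to N/\fa N\to N/(\fa,f)N\to0$ gives a long exact
sequence of finite groups. By the Artin--Rees lemma the $f^{-1}(\fa N)$ are
cofinal among the open submodules, so the inverse limit is the required
sequence. In particular $H^j(N)/fH^j(N)$ embeds in $H^j(N/fN)$. Finite
generation follows by induction on $\dim N$, using Nakayama's lemma for
profinite modules.
\end{proof}

\subsection{The family through $\pi$}
\label{ss:family}

Consider the flat $\Lambda$-algebra
\[
R=K[[X_0,\dots,X_r]]=K[[s,k_1,\dots,k_r]],
\]
where $1+X_0=\exp(s)$ and $1+X_i=\exp(k_i)$. Let $\fm$ be its maximal ideal.
For $N$ as in Lemma~\ref{lem:les}, $R\otimes_\Lambda H^j(N)$ is a finite
module over the complete local ring $R$. Its localization at the maximal ideal
\[
\bigl(\fm,\ T_v-a_v,\ U_t-\alpha(t)\bigr)\subset R\otimes_\Lambda\cH
\]
is therefore a direct summand. Let $M^j(N)$ be the $\Delta$-invariants of this
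summand. These operations are exact, so the sequences of Lemma~\ref{lem:les}
hold for $M^j$ too. Put $\Lambda_i=\Lambda/(X_i,\dots,X_r)$, so that
$\Lambda_0=\cO$, $\Lambda_1=\cO[[X_0]]$ and $\Lambda_{r+1}=\Lambda$.

\begin{prop}\label{prop:family}
For every $i$ we have $M^n(\Lambda_i)\cong R\otimes_\Lambda\Lambda_i$ and
$M^j(\Lambda_i)=0$ for $j\ne n$. The maps
$M^n(\Lambda_{i+1})\to M^n(\Lambda_i)$ are surjective.
\end{prop}

\begin{proof}
The group $M^j(\cO)$ is a generalized eigenspace in $H^j_c(Y_1,K)^\Delta$. The
second part in (A) does not contribute to it, since $\rho_\pi$ is irreducible.
By strong multiplicity one only $\pi$ contributes to the first. Each
$\pi_v^{J_v}$ is a line and each $\alpha_\fp$ is a simple eigenvalue, so the
case $i=0$ follows.

Assume the result for $\Lambda_i$. For $j\ne n$ the quotient of
$M^j(\Lambda_{i+1})$ by $X_i$ embeds in $M^j(\Lambda_i)=0$, so
$M^j(\Lambda_{i+1})=0$. There remains the exact sequence
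\[
0\to M^n(\Lambda_{i+1})\xrightarrow{X_i}M^n(\Lambda_{i+1})\to
M^n(\Lambda_i)\to0.
\]
By Nakayama's lemma $M^n(\Lambda_{i+1})$ is the quotient of
$R\otimes_\Lambda\Lambda_{i+1}$ by an ideal $\fa$. The sequence shows that
$\fa=X_i\fa$, so $\fa=0$.
\end{proof}

Choose $\phi_\pi\in H^n(\cO)$ spanning the line $M^n(\cO)$. As $\kappa$ is
trivial in $\Lambda_1$, the inclusion of the constants $\cO\subset\Lambda_1$
takes $\phi_\pi$ to a class $\phi_1\in H^n(\Lambda_1)$, and
$1\otimes\phi_1\in M^n(\Lambda_1)$. Fix a lift $\Phi\in M^n(\Lambda)$ of
$1\otimes\phi_1$.

Since $M^n(\Lambda)\cong R$, the ring $\cH$ acts on it through a
$\Lambda$-algebra homomorphism $\lambda:\cH\to R$. Put
$\delta(t)=\lambda(U_t)$. This character $\delta:F_p^*\to R^*$ extends
$\kappa$ and is congruent to $\alpha$ modulo $\fm$.

\section{Improved $p$-adic $L$-functions}
\label{sec:L}

\subsection{Integrals over the torus}

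Let $V^p$ be the group of $x\in\prod_{v\nmid p\infty}\cO_v^*$ with $[x]\in J'$.
For an open subgroup $V\subset\cO_p^*$, the quotient $Z_V=\bI/F^*VV^p$ is an
$n$-manifold, oriented by $\bigwedge_{v\mid\infty}dx_v/x_v$. If $g\in G(F_p)$
and $g^{-1}[V]g\subset I_m$, there is a map
\[
Z_V\longrightarrow Y_m,\qquad x\longmapsto([x_f]g,\sqrt{-1}\,x_\infty).
\]
It is proper: the idele norm is proper on $Z_V$, and the image of $x$ goes to
the cusps as $|x|$ tends to $0$ or $\infty$. For a compactly supported
$n$-cocycle $f$ on $Z_V$, write $\int_Vf(x)$ for its value on the fundamental
class. This is invariant under translation of $x$ by finite ideles. For
$V'\subset V$ and $f$ on $Z_{V'}$ we have
\begin{equation}\label{transfer}
\int_{V'}f(x)=\int_V\ \sum_{u\in V/V'}f(xu).
\end{equation}

Let $\ep=(\ep_1,\dots,\ep_r)\in\{0,1,-1\}^r$. Put $\ep_{\fp_i}=\ep_i$, and
$\ep_\fp=0$ for $\fp\in S_2$. Define
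\begin{align*}
\Lambda^\ep&=\Lambda/\bigl((1+X_i)(1+X_0)^{\ep_i}-1:\ \ep_i\ne0\bigr),\\
R^\ep&=R\otimes_\Lambda\Lambda^\ep=R/(k_i+\ep_is:\ \ep_i\ne0).
\end{align*}
If $\ep_\fp\ne0$, then $\chi(u)=\kappa(u)^{-\ep_\fp}$ in $\Lambda^\ep$ for all
$u\in\cO_\fp^*$. Put $w_1=1$ and $w_{-1}=\mat01{-1}0$, so that
$w_\nu[x]=[x^\nu]w_\nu$ for $\nu=\pm1$.

Let $A$ be a finite quotient ring of $\Lambda^\ep$. Choose $m$ so that $\chi$
and $\kappa$ are trivial on $1+\varpi_p^m\cO_p$ as $A$-valued characters.
Define $t_\ep\in F_p^*$, $g_\ep\in G(F_p)$ and $V_\ep\subset\cO_p^*$ by their
components at $\fp$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccc}
&t_\ep&g_\ep&V_\ep\\\hline
\ep_\fp=0&\varpi_\fp^m&\mat{\varpi_\fp^m}101&1+\varpi_\fp^m\cO_\fp\\
\ep_\fp=\pm1&1&w_{\ep_\fp}&\cO_\fp^*
\end{array}
\]
For $\phi\in C^n_m(A)$ the cochain $\chi(x)\phi([x]g_\ep)$ is invariant under
$V_\ep$. Indeed, translating $x$ by $u$ in the component of $V_\ep$ at $\fp$
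multiplies it by $\chi(u)\kappa(u)=1$ in the first row, and by
$\chi(u)\kappa(u)^{\ep_\fp}=1$ in the second. We may therefore define
\begin{equation}\label{period}
P_\ep:H^n(A)\to A,\qquad
P_\ep(\phi)=\int_{V_\ep}\chi(x)\,(U_{t_\ep}^{-1}\phi)([x]g_\ep).
\end{equation}

In local computations we display only the components of $g_\ep$ that change.
For a unit $u$, the relation $[u]\mat t101=\mat tu01[u]$ gives
\begin{equation}\label{unit}
\chi(u)\,\phi\bigl([xu]\mat t101\bigr)=
\chi(u)\kappa(u)\,\phi\bigl([x]\mat tu01\bigr).
\end{equation}

\begin{lemma}
The map $P_\ep$ does not depend on $m$.
\end{lemma}

\begin{proof}
Let $\ep_\fp=0$, $\varpi=\varpi_\fp$, $t=\varpi^m$ and $\phi\in C^n_m(A)$. Let
$u=1+ty$, with $y$ running through $\cO_\fp/\fp$. By \eqref{unit} and
$\mat{t\varpi}u01=\mat t101\mat\varpi y01$ we have
\[
\sum_u\chi(u)\,\phi\bigl([xu]\mat{t\varpi}101\bigr)
=(U_\varpi\phi)\bigl([x]\mat t101\bigr).
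\]
Apply this and \eqref{transfer} at each such $\fp$.
\end{proof}

Passing to the limit, we obtain compatible $\Lambda$-linear maps
$P_\ep:H^n(B)\to B$ for all quotient rings $B$ of $\Lambda^\ep$. Tensor with
$R$ and evaluate on the image of $\Phi$ to define
\[
L_\ep=P_\ep(\Phi)\in R^\ep.
\]
For $\ep=(0,\dots,0)$ this is the $p$-adic $L$-function
$L_0(s,k_1,\dots,k_r)\in R$ of the family. The other $L_\ep$ are its
improvements.

\subsection{Removing an Euler factor}

\begin{prop}\label{prop:euler}
Suppose that $\ep_i=0$, and let $\ep'$ be obtained from $\ep$ by changing
$\ep_i$ to $\nu\in\{\pm1\}$. With $\varpi=\varpi_{\fp_i}$ we have
\[
L_\ep=\bigl(1-\chi(\varpi)^{-\nu}\delta(\varpi)^{-1}\bigr)L_{\ep'}
\qquad\text{in }R^{\ep'}=R^\ep/(k_i+\nu s).
\]
\end{prop}

\begin{proof}
Let $A$ be a finite quotient of $\Lambda^{\ep'}$, choose $m$ as above, and let
$\phi\in C^n_m(A)$ be a cocycle. Put $t=\varpi^m$ and let $u$ run through
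$(\cO_{\fp_i}/t)^*$. We claim that
\begin{equation}\label{key}
\sum_u\chi(u)\,\phi\bigl([xu]\mat t101\bigr)
=\sum_u\phi\bigl([x]w_\nu\mat tu01\bigr).
\end{equation}
By \eqref{unit} the left side is
$\sum_u\kappa(u)^{1-\nu}\phi\bigl([x]\mat tu01\bigr)$, which settles the case
$\nu=1$. For $\nu=-1$, identity \eqref{matrix} reads
\[
w_{-1}\Mat tu01=\Mat t{u'}01\Mat{u'}0{-t}{-u},\qquad u'=-1/u.
\]
The last matrix lies in $I_m$, and $\kappa$ takes the value $\kappa(u')^2$ on
it. Summing over $u$ gives \eqref{key} in this case too.

The right side of \eqref{key} is the sum defining $(U_t\phi)([x]w_\nu)$,
without the terms indexed by non-units. Since
$w_\nu\mat t{\varpi y}01=[\varpi^\nu]w_\nu\mat{t/\varpi}y01$, it equals
\[
(U_t\phi)([x]w_\nu)-(U_{t/\varpi}\phi)([x\varpi^\nu]w_\nu).
\]
Multiply \eqref{key} by $\chi(x)$ and apply $\int_{V_{\ep'}}$. Use
\eqref{transfer} on the left, and replace $x$ by $x\varpi^{-\nu}$ in the last
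term. As $t_\ep=t\,t_{\ep'}$, we find
\[
P_\ep=P_{\ep'}\circ\bigl(1-\chi(\varpi)^{-\nu}U_\varpi^{-1}\bigr)
\qquad\text{on }H^n(A).
\]
Now pass to the limit and evaluate on $\Phi$.
\end{proof}

\subsection{Special values}

\begin{prop}\label{prop:values}
There is a constant $C\ne0$ with the following properties.

\noindent{\rm(a)} $L_0(s,0,\dots,0)$ is the Taylor series of $C\,L_p(s,\pi)$
at $s=0$.

\noindent{\rm(b)} For $\ep\in\{\pm1\}^r$ the constant term of $L_\ep$ is
\[
\ep_1\cdots\ep_r\cdot C\prod_{\fp\in S_2}e(\alpha_\fp,1)\cdot L(\half,\pi).
\]
\end{prop}

\begin{proof}
This is the usual computation of zeta integrals; compare
\cite[\S\S2.1, 4.6]{spiess}. For $\fp\in S_p$ let $W_\fp$ be the Iwahori-fixed
Whittaker function of $\pi_\fp$ with $U_{\varpi_\fp}$-eigenvalue $\alpha_\fp$.
Invariance under $\mat1{\cO_\fp}01$ and the eigenvalue equation show that,
after scaling,
\[
W_\fp([x])=|x|\,\alpha(x)\,1_{\cO_\fp}(x).
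\]
For $v\mid\infty$ let $W_v$ be the holomorphic vector of weight $2$. Let
$f\in\pi$ be the cusp form with Whittaker function $\prod_vW_v$, and let
$\omega_f$ be the associated holomorphic $n$-form on $Y_1$. By (A), $\phi_\pi$
is a non-zero multiple of the class of the sum of the $\{\pm1\}^n$-conjugates
of $\omega_f$. These forms are rapidly decreasing, so their compactly
supported classes are evaluated by integration \cite{borel}. The pullback of
$\omega_f$ to $Z_V$ is a fixed multiple of $f([x]g)\bigwedge dx_v/x_v$.

Let $\zeta$ be a root of unity of $p$-power order and put $\eta=\zeta^\ell$.
Since $\eta$ is trivial on $F_\infty^*$, all conjugates of $\omega_f$ have the
same integral against it. The Euler product for
$\int_{\bI/F^*}\eta(x)f([x]g)\,d^\times x$ \cite[\S11]{jl} therefore gives
\[
\int_V\eta(x)\phi_\pi([x]g)=C\,[\cO_p^*:V]\,L(\half,\pi\otimes\eta)
\prod_{\fp\in S_p}
\frac{\int_{F_\fp^*}\eta(x)W_\fp([x]g_\fp)\,d^\times x}
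{L(\half,\pi_\fp\otimes\eta_\fp)}
\]
whenever the left side is defined. Here $C\ne0$ is independent of $\eta$, $V$
and $g$, and the local integrals converge because $|\alpha_\fp|<\Norm(\fp)$.

Specialize \eqref{period} at $X_0=\zeta-1$, $X_1=\dots=X_r=0$, taking
$\zeta=1$ if $\ep\ne0$. Then $P_\ep(\phi_\pi)$ is $C\,L(\half,\pi\otimes\eta)$
times a product of local terms $z_\fp/L(\half,\pi_\fp\otimes\eta_\fp)$, which
we now compute. Write $q=\Norm(\fp)$, $\varpi=\varpi_\fp$ and $t=\varpi^m$.

Suppose $\ep_\fp=0$. Since
$W_\fp\bigl([x]\mat t101\bigr)=\psi_\fp(x)W_\fp([xt])$, we get
\[
z_\fp=\frac{[\cO_\fp^*:1+t\cO_\fp]}{\alpha(t)}
\int_{F_\fp^*}\eta(x)\psi_\fp(x)W_\fp([xt])\,d^\times x
=\int_{t^{-1}\cO_\fp}\eta\alpha\psi_\fp\,dx.
\]
If $\eta_\fp$ has conductor $\fp^c$ with $0<c\le m$, only the $x$ of valuation
$-c$ contribute, and $z_\fp=\alpha_\fp^{-c}\tau(\eta_\fp)$. If $\eta_\fp$ is
unramified and $\beta=\alpha_\fp\eta(\varpi)$, then
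\[
z_\fp=-\beta^{-1}+(1-q^{-1})\sum_{j\ge0}(\beta/q)^j
=\frac{1-\beta^{-1}}{1-\beta/q}.
\]
In both cases the local term is $\tau(\eta_\fp)e(\alpha_\fp,\eta_\fp)$.

Suppose $\ep_\fp=1$. Then $z_\fp=\sum_{j\ge0}q^{-j}=L(\half,\pi_\fp)$, and the
local term is $1$.

Suppose $\ep_\fp=-1$. The Atkin--Lehner element $[\varpi^{-1}]w_{-1}$ acts by
$-1$ on the Iwahori-fixed line of the Steinberg representation. Hence
$W_\fp([x]w_{-1})=-W_\fp([x\varpi])$, and the local term is $-1$.

This proves (b). By the choice of $\Phi$, the series in (a) is
$P_0(\phi_1)\in\cO[[X_0]]$. It can be written as
$\int_{\bZ_p}(1+X_0)^y\,d\mu(y)$ for a measure $\mu$. The computation above
and \eqref{interpol} show that $\mu$ and $C\,\ell_*\mu_\pi$ agree on all
characters $y\mapsto\zeta^y$. So they are equal, and substituting
$1+X_0=\exp(s)$ gives (a).
\end{proof}

\section{Exceptional zero conjecture}
\label{sec:ezc}

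\subsection{$\cL$-invariants}
\label{ss:linv}

Let $\fp=\fp_i\in S_1$. By (B) there is a basis in which
$\rho_\pi|_{\Gamma_\fp}=\mat\cN\xi01$. The cocycle $\xi$ defines a class in
\[
H^1(\Gamma_\fp,K(1))=
\Bigl(\varprojlim F_\fp^*/(F_\fp^*)^{p^j}\Bigr)\otimes_{\bZ_p}K,
\]
well defined up to $K^*$. Every continuous homomorphism $F_\fp^*\to K$ can be
evaluated on this class, and $\ord_\fp(\xi)\ne0$. If $\pi$ comes from an
elliptic curve, this is because Tate's uniformization identifies $\xi$ with a
non-zero multiple of the Kummer class of $q_\fp$. For general $\pi$ it is the
known fact that $\rho_\pi|_{\Gamma_\fp}$ is not crystalline when $\pi_\fp$ is
special \cite{saito,skinner}.

\begin{definition}
The $\cL$-invariant of $\pi$ at $\fp$ is
$\cL_\fp(\pi)=\ell_\fp(\xi)/\ord_\fp(\xi)$.
\end{definition}

The next formula, and the cup product argument for it, are those of Greenberg
and Stevens \cite[Thm.~3.14]{gs}. Following an idea of Wiles \cite{wiles} we
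work with traces, so that no Galois representation over the family has to be
constructed.

\begin{prop}\label{prop:gs}
For $\fp=\fp_i$ and $y\in F_\fp^*$ we have
\[
\delta(y)\equiv1+k_i\bigl(\ell_\fp(y)-\cL_\fp(\pi)\ord_\fp(y)\bigr)
\pmod{\fm^2}.
\]
\end{prop}

\begin{proof}
The ring $\bT=\lambda(\cH)\subset R$ is a domain containing $\Lambda$. It is
finite over $\Lambda$, hence compact, because $\lambda$ kills the annihilator
of $H^n(\Lambda)$. In particular we may view $\delta|_{F_\fp^*}$ as a character
$\Gamma_\fp\to\bT^*$.

Call an $\cO$-algebra homomorphism $x:\bT\to\Qpbar$ \emph{classical} if, for
some $a$, it kills $f_j=(1+X_j)^{p^a}-1$ for $j=0,\dots,r$. The classical
points separate the elements of $\bT$. Indeed, a non-zero element of $\bT$
divides a non-zero element of $\Lambda$. The latter is non-zero at some point
where all $1+X_j$ are $p$-power roots of unity, and this point extends to
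$\bT$ by integrality.

Let $x$ be classical and let $Q\subset\cH$ be the kernel of $x\circ\lambda$.
Then $H^n(\Lambda)_Q\ne0$. Applying Nakayama's lemma and Lemma~\ref{lem:les}
to $f_0,\dots,f_r$ in turn, we get $H^n(\Lambda/(f_0,\dots,f_r))_Q\ne0$. Thus
$x\circ\lambda$ is a system of eigenvalues on the cohomology of some $Y_m$
with coefficients in the character $x\circ\kappa$ of finite order, and hence
on $H^n_c(Y,\bC)$ for a finite cover $Y$ of $Y_m$ of the same tame level. By
(A) and (B) there is a two-dimensional representation $\rho_x$ of $\Gamma_F$,
unramified outside $\Sigma$, with Frobenius traces $x\lambda(T_v)$. It is
either a sum of two characters or satisfies \eqref{triangular} with
$\delta'=x\circ\delta$.

The compact ring $\bT$ embeds as a closed subring of $\prod_x\Qpbar$, and
$(\tr\rho_x)_x$ maps Frobenius elements into it. By Chebotarev's theorem there
is a continuous map $\Theta:\Gamma_F\to\bT$ with $x\circ\Theta=\tr\rho_x$ for
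all classical $x$. Modulo $\fm$ it is $\tr\rho_\pi$.

Choose $\sigma_0\in\Gamma_\fp$ with $\cN(\sigma_0)\ne1$. As $\rho_\pi$ is
irreducible, we can choose $\gamma\in\Gamma_F$ such that the lower left entry
$c$ of $\rho_\pi(\gamma)$ is non-zero. For $\sigma\in\Gamma_\fp$ put
\[
b(\sigma)=\delta(\sigma)\bigl(\Theta(\gamma\sigma\sigma_0)
-\Theta(\gamma\sigma_0\sigma)\bigr).
\]
We claim that
\begin{equation}\label{cocycle}
b(\sigma\sigma')=b(\sigma)+\cN(\sigma)\delta(\sigma)^2\,b(\sigma').
\end{equation}
It suffices to check this at a classical point $x$. There
$b(\sigma)=\delta(\sigma)\tr(\rho_x(\gamma)B_\sigma)$, where
$B_\sigma=\rho_x(\sigma\sigma_0)-\rho_x(\sigma_0\sigma)$. If $\rho_x$ is a sum
of characters, all $B_\sigma$ vanish. Otherwise they are strictly upper
triangular in the basis of \eqref{triangular}, so
\[
B_{\sigma\sigma'}=B_\sigma\rho_x(\sigma')+\rho_x(\sigma)B_{\sigma'}
=\delta(\sigma')^{-1}B_\sigma+\cN(\sigma)\delta(\sigma)B_{\sigma'}.
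\]
This proves \eqref{cocycle}.

Modulo $\fm^2$ write $\delta=1+d$ and $b=b_0+b_1$, where $b_0$ takes values in
$K$ and $d,b_1$ take values in $\fm/\fm^2$. These maps are continuous, and $d$
is a homomorphism. Multiplying out the matrices of $\rho_\pi$ gives
\[
b_0(\sigma)=c\,(1-\cN(\sigma_0))\,\xi(\sigma)
+c\,(\cN(\sigma)-1)\,\xi(\sigma_0),
\]
so $b_0$ is cohomologous to a non-zero multiple of $\xi$. The linear part of
\eqref{cocycle} says that $2\,d\cup b_0$ is the coboundary of $-b_1$. By local
class field theory the cup product
\[
H^1(\Gamma_\fp,K)\times H^1(\Gamma_\fp,K(1))\longrightarrow
H^2(\Gamma_\fp,K(1))=K
\]
is evaluation, up to sign. Hence $d(\xi)=0$.

Finally, $\delta=\kappa$ on $\cO_\fp^*$, so $d=k_i\ell_\fp+z\ord_\fp$ for some
$z\in\fm/\fm^2$. Evaluating on $\xi$ gives $z=-\cL_\fp(\pi)k_i$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\pi$ be a $p$-ordinary cuspidal automorphic representation of
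$\PGL_2(\bA)$ of parallel weight $2$, with Steinberg component at exactly $r$
places above $p$. Then $\ord_{s=0}L_p(s,\pi)\ge r$, and
\[
L_p^{(r)}(0,\pi)=r!\prod_{\fp\in S_1}\cL_\fp(\pi)\cdot
\prod_{\fp\in S_2}e(\alpha_\fp,1)\cdot L(\half,\pi).
\]
\end{theorem}

\begin{proof}
Put $\cL_i=\cL_{\fp_i}(\pi)$ and
$c=C\prod_{\fp\in S_2}e(\alpha_\fp,1)L(\half,\pi)$. For $\ep\in\{0,\pm1\}^r$
let $h$ be the number of $i$ with $\ep_i=0$. Then $R^\ep$ is the power series
ring over $K$ in $s$ and the $h$ variables $k_i$ with $\ep_i=0$. We prove by
induction on $h$ that
\begin{equation}\label{induction}
L_\ep\equiv c\prod_{\ep_i\ne0}\ep_i\cdot\prod_{\ep_i=0}(\cL_i\,s)
\pmod{\fm^{h+1}}.
\end{equation}
For $h=0$ this is Proposition~\ref{prop:values}(b).

Let $h>0$. Choose $i$ with $\ep_i=0$ and a sign $\nu$, and let $\ep'$ and
$\varpi$ be as in Proposition~\ref{prop:euler}. On the hyperplane
$k_i=-\nu s$, Proposition~\ref{prop:gs} gives
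\[
\chi(\varpi)^\nu\delta(\varpi)\equiv
1+\nu s\,\ell(\varpi)-\nu s\,(\ell(\varpi)-\cL_i)=1+\nu\cL_is\pmod{\fm^2}.
\]
The Euler factor in Proposition~\ref{prop:euler} is therefore congruent to
$\nu\cL_is$ modulo $\fm^2$. Multiply it by the expression \eqref{induction}
for $L_{\ep'}$. The two factors $\nu$ cancel, so \eqref{induction} holds for
$L_\ep$ after restriction to this hyperplane.

Now take any homogeneous component of degree $\le h$ of the difference of the
two sides of \eqref{induction}. It is divisible by each of the $2h$ pairwise
non-proportional linear forms $k_i\pm s$ with $\ep_i=0$. Since $2h>h$, it is
zero. This completes the induction.

For $\ep=0$ we obtain $L_0\equiv c\,\cL_1\cdots\cL_r\,s^r$ modulo $\fm^{r+1}$.
Set $k_1=\dots=k_r=0$, apply Proposition~\ref{prop:values}(a), and divide by
$C$.
\end{proof}

\begin{theorem}\label{thm:curve}
Let $p$ be any prime, and let $E/F$ be a modular elliptic curve with good
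ordinary or multiplicative reduction at every place above $p$. Then
\eqref{order} and \eqref{leading} hold.
\end{theorem}

\begin{proof}
Let $\pi$ be the representation attached to $E$, so that $\rho_\pi$ is given
by the $p$-adic Tate module. The local $L$-factors of $E$ and $\pi$ agree
\cite{carayol,taylor}. Hence $\pi$ is $p$-ordinary, the two meanings of $S_1$
coincide, and $L(E,1)=L(\half,\pi)$. By definition $L_p(E,s)=L_p(s,\pi)$. For
$\fp\in S_1$ the class $\xi$ of section~\ref{ss:linv} is proportional to that
of $q_\fp$, so $\cL_\fp(\pi)=\cL_\fp(E)$. Apply Theorem~\ref{thm:main}.
\end{proof}

Spie{\ss} \cite[Def.~5.3]{spiess} defines an automorphic invariant
$\cL^{\mathrm{aut}}_\fp(\pi)$ as the ratio of the cup products with two
extension classes of the Steinberg representation. Gehrmann and Rosso
\cite[\S4.1]{gr} and Spie{\ss} \cite[Thm.~3.7]{spiess2} proved that
$\cL^{\mathrm{aut}}_\fp(\pi)=\cL_\fp(\pi)$ whenever $\pi$ has parallel weight
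$2$ and $\pi_\fp$ is the Steinberg representation. This comparison does not
involve $p$-adic $L$-functions. It turns Theorem~\ref{thm:main} into the weak
form of the conjecture, \cite[Thm.~5.7]{spiess}:

\begin{corollary}\label{cor:weak}
Theorem~\ref{thm:main} also holds with $\cL^{\mathrm{aut}}_\fp(\pi)$ in place
of $\cL_\fp(\pi)$.\qed
\end{corollary}

\begin{remarks}
(a) For the order of vanishing alone, Proposition~\ref{prop:gs} and the Weyl
element are unnecessary. The Euler factors lie in $\fm$, so the same
induction, using only the $h$ hyperplanes $k_i=-s$, gives $L_\ep\in\fm^h$.

(b) Those $h$ hyperplanes determine the term of degree $h$ only up to a
multiple of $\prod_{\ep_i=0}(k_i+s)$. The second improvement removes this
ambiguity. The functional equation does not directly do so, since
$s\mapsto-s$ changes all signs $\ep_i$ at once, whereas the induction changes
one sign and keeps the others.
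\end{remarks}

\end{document}
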